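\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{assumptionT}{Assumption (T)}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\hg}{\mathbf g}
\newcommand{\cyc}{\chi_{\rm cyc}}
\DeclareMathOperator{\Tr}{Tr}
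\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\thepart}{\Alph{part}}

\begin{document}

\title{Elliptic Stark formulae for irregular weight one forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection of a $p$-adic iterated integral to the generalised eigenspace of a $p$-irregular weight one newform is expressed through the $p$-adic logarithms of Selmer classes, units and $p$-units. Up to periods which do not depend on the elliptic curve, this reduces the elliptic Stark conjecture at such a form to the regular case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E/\Q$ be an elliptic curve with newform $f$, and let $g$ and $h$ be cuspidal newforms of weight one with mutually inverse characters. Write $g^*,h^*$ for their complex conjugates, $V_g,V_h$ for their Artin representations, and $V_{gh}=V_g\otimes V_h$. Fix a prime $p\ge5$ which divides none of the three levels and at which $E$ is ordinary. The series
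$$d^{-1}f:=\sum_{p\nmid n}n^{-1}a_n(f)q^n$$
is overconvergent of weight zero. The \emph{$p$-adic iterated integral} $\Phi_g$ is the projection of $d^{-1}f\cdot h^*$ to the generalised eigenspace $S_g$ of a $p$-stabilisation $g_\alpha$ in the space of overconvergent forms of weight one.

Suppose that the roots of the Hecke polynomial of $g$ at $p$ are distinct, and that $V_g$ is not induced from a real quadratic field in which $p$ splits. We then call $g$ \emph{\'etale at $p$}. By a theorem of Bella\"iche and Dimitrov \cite{BD}, $S_g$ is a line, so that $\Phi_g=I_{g_\alpha}\cdot g_\alpha$ for a scalar $I_{g_\alpha}$. If $L(E,V_{gh},s)$ has a double zero at $s=1$ and its finite local signs are all $+1$, the elliptic Stark conjecture of Darmon, Lauder and Rotger \cite{DLR1} predicts that, for suitable test vectors,
\begin{equation}\label{ES}
I_{g_\alpha}\ \sim\ \Reg_{g_\alpha}(P,Q)/\log_p(u_{g_\alpha}).
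\end{equation}
Here $\sim$ is equality up to a factor in $\bar\Q^\times$, the numerator is a determinant of logarithms of two global points, and $u_{g_\alpha}$ is a Stark unit.

When the two roots coincide, $g$ is called \emph{irregular}, and $\Phi_g$ is no longer described by one number. In order to extend \eqref{ES} to this case, the article \cite{DLR2} conjectured that $S_g$ has dimension four and computed the $q$-expansions of its elements. A conjectural extension is the subject of \cite{DLR3}. The local geometry of the eigencurve was then determined by Betina and Dimitrov \cite{BeD} for CM forms, and by Betina, Maksoud and Pozzi \cite{BMP} in general: if certain regulators are non-zero, four Hida families cross transversally at $g_\alpha$, and $\dim S_g=4$. We work in this situation, which is spelled out in Assumption (T) below.

The purpose of this article is to determine \emph{which} element of $S_g$ the iterated integral is, modulo the line spanned by $g_\alpha$. Put $\Phi_g^\circ=\Phi_g-a_1(\Phi_g)g_\alpha$. Part A constructs an explicit isomorphism $\Theta_g$ from the space $W_g^\circ$ of trace zero endomorphisms of $V_g$ to the subspace of $S_g$ on which $a_1$ vanishes. Two elements $P,Q$ of the Selmer group $\Sel:=H^1_f(\Q,V_p(E)\otimes V_{gh})$ have a regulator
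$$\log P\wedge\log Q=(R_g,R_h)\ \in\ \wedge^2V_{gh}=W_g^\circ\oplus W_h^\circ .$$
Part B proves the following.

\begin{theorem*}
Suppose that $L(E,V_{gh},1)=0$, that $g$ is irregular and satisfies {\rm(T)}, and that $h$ is either \'etale, or irregular and satisfies {\rm(T)}.
\begin{itemize}
\item[(a)] If $\Phi_g^\circ\ne0$, then $\dim\Sel\ge2$.
\item[(b)] If $h$ is \'etale and $(P,Q)$ is a basis of $\Sel$, then
$$\Reg_{h_\alpha}(P,Q)\cdot\Phi_g^\circ\ \sim\ \Omega_{h_\alpha}\, I_{h_\alpha}\cdot\Theta_g(R_g),$$
where $\Omega_{h_\alpha}$ is a non-zero period depending only on $h_\alpha$.
\item[(c)] If $h$ is irregular, $(P,Q)$ is a basis of $\Sel$, and $\log(\Sel)$ is not a totally isotropic plane in $V_{gh}$, then there is a scalar $C$ for which
$$\Phi_g^\circ\sim C\cdot\Theta_g(R_g)\qquad\text{and}\qquad\Phi_h^\circ\sim C\cdot\Theta_h(R_h).$$
\end{itemize}
\end{theorem*}

No restriction is placed on the images of $V_g$ and $V_h$. By (b), conjecture \eqref{ES} for $h$ implies an elliptic Stark formula for the irregular form $g$ (Corollary \ref{cor:reduction}). This gives such a formula for pairs of theta series in the setting of Heegner points, where \eqref{ES} is known. The role of the denominator of \eqref{ES} is played by a binary quadratic form built from units and $p$-units. In particular $\Theta_g$ differs from the parametrisation of $S_g$ given in \cite{DLR2} (Remark \ref{rem:compare}).

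The proof uses the reciprocity laws for diagonal classes of Darmon and Rotger \cite{DR2} and of Bertolini, Seveso and Venerucci \cite{BSV}. The idea of reading two iterated integrals from one generalised Kato class is taken from \cite{DR1}, which treats regular forms. The obstacle at an irregular form is that the cohomology of the modular tower is not free over the Hecke algebra: its fibre is $V_g\oplus V_g$, as shown in \cite{BMP}. Our main step is to identify this fibre canonically with $\End(V_g)$ and to compute Ohta's Eichler--Shimura map on it. The diagonal class then becomes a linear map from $V_g$ to $\Sel$, and its local condition at $p$ is strong enough to determine it.

We do not prove \eqref{ES} itself, nor the non-vanishing of $C$ in (c). The map $\Theta_g$ is normalised by a canonical $p$-adic multiple $\fu_g$ of a Stark unit, and we do not prove that this multiple is algebraic. The formulae are derived independently of \cite{DLR3}, and have not been compared with the conjecture stated there.

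\part{The generalised eigenspace}

Throughout this part $g$ has level $N_g$ and character $\chi$, and the arithmetic Frobenius at $p$ acts on $V_g$ as a scalar $\alpha$. Fix an embedding $\bar\Q\subset\bar\Q_p$. Coefficients are taken in a finite extension $L_p$ of $\Q_p$, enlarged whenever necessary.

Write $\varrho_g$ for the action of $G_\Q$ on $V_g$. The conjugation action $A\mapsto\sigma\cdot A$ on $W_g^\circ$ preserves the pairing $\langle A,B\rangle=\Tr(AB)$ and cuts out a field $H$, with Galois group $G$. The prime $p$ splits completely in $H$. Let $\wp$ be the prime given by our embedding, and $\log_\wp$ the corresponding logarithm, with $\log_\wp(p)=0$. The space $(\cO_H^\times\otimes W_g^\circ)^G$ is a line \cite[Lemma 1.2]{DLR2}. Choose a generator $\fu$ and put
$$w:=(\log_\wp\otimes1)(\fu)\in W_g^\circ .$$
Let $\Lambda=L_p[[X]]$ be the completed local ring of weight space at weight one, where $X=k-1$. For $\hg_i\in\Lambda[[q]]$, let $g_i'$ denote its derivative at $X=0$.

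\begin{assumptionT}\leavevmode
\begin{itemize}
\item[(a)] Exactly four branches of the eigencurve of tame level $N_g$ pass through $g_\alpha$. They are \'etale over weight space, with $q$-expansions $\hg_1,\dots,\hg_4\in\Lambda[[q]]$, and the four tangent vectors $\big(1,(a_\ell(g_i'))_{\ell\nmid N_g}\big)$ are linearly independent.
\item[(b)] The determinant of $w$ is non-zero.
\end{itemize}
\end{assumptionT}

Condition (a) is the conclusion of \cite[Theorem A]{BMP}; see \cite{BeD} for CM forms. The regulator hypotheses of that theorem hold when $g$ has both real and complex multiplication. They follow from a $p$-adic four exponentials conjecture for RM forms, and from the weak $p$-adic Schanuel conjecture for exotic forms. Condition (b) holds for all dihedral forms by the Baker--Brumer theorem, and follows from the weak $p$-adic Schanuel conjecture otherwise.

\section{The four Hida families}

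This section locates the ordinary lines of the four families. The class field theory is as in \cite{DLR2}, and a quartic equation for these lines already appears in \cite{BMP}. We derive it again because its exact coefficients will be needed.

For $A\in W_g^\circ$ and $x\in H^\times\otimes\Q$, set
$$\varphi_A(x)=\sum_{\sigma\in G}\log_\wp(\sigma x)\;\sigma^{-1}\!\cdot A .$$
One has $\langle\varphi_A(x),B\rangle=\langle A,\sum_\sigma\log_\wp(\sigma x)\,\sigma\cdot B\rangle$. As $x$ runs over the units and $B$ over $W_g^\circ$, the sums on the right span $L_pw$. Hence $\varphi_A$ kills $\cO_H^\times$ exactly when $A$ belongs to the plane $w^\perp$.

For a prime $\lambda$ of $H$ above $\ell\nmid N_g$, let $u(\lambda)\in H^\times\otimes\Q$ be a $\lambda$-unit of norm $\ell$, and let $\tau_\lambda\in G_\Q$ be an arithmetic Frobenius element at $\lambda$. For $A\in w^\perp$ the quantities
$$\cL(A):=\varphi_A(u(\wp))\in W_g^\circ,\qquad
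b_\ell(A):=\Tr\big(\varrho_g(\tau_\lambda)\,\varphi_A(u(\lambda))\big)\quad(\ell\nmid N_gp)$$
are well defined. Let $\ord:G_{\Q_p}\to L_p$ be the unramified homomorphism sending the arithmetic Frobenius to $1$.

\begin{lemma}\label{lem:cft}
Let $c:G_\Q\to W_g^\circ$ be a continuous cocycle. There is an $A\in w^\perp$ for which
$$c|_{G_{\Q_p}}=\log_p\cyc\cdot A+\ord\cdot\,\cL(A),\qquad
\Tr\big(c(\tau_\lambda)\varrho_g(\tau_\lambda)\big)=b_\ell(A)\quad(\ell\nmid N_gp).$$
\end{lemma}

\begin{proof}
The restriction of $c$ to $G_H$ is a $G$-equivariant homomorphism, unramified outside $p$. Since $G_{\Q_p}\subset G_H$, we can write $c|_{G_{\Q_p}}=\log_p\cyc\cdot A+\ord\cdot B$. View $c|_{G_H}$ as a homomorphism on id\`ele classes, with uniformisers corresponding to arithmetic Frobenius elements. The primes above $p$ contribute
$$-\varphi_A(x)+\sum_{\sigma\in G}\ord_\wp(\sigma x)\;\sigma^{-1}\!\cdot B$$
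to its value on a principal id\`ele $x$. Taking $x$ to be a unit gives $A\in w^\perp$, and taking $x=u(\wp)$ gives $B=\cL(A)$. If $\lambda$ has residue degree $n$, then $x=u(\lambda)$ gives $\frac1n c(\tau_\lambda^n)=\varphi_A(u(\lambda))$. The last assertion follows because $c(\tau_\lambda^n)=\sum_{j=0}^{n-1}\tau_\lambda^j\cdot c(\tau_\lambda)$, and each term has the same trace against $\varrho_g(\tau_\lambda)$.
\end{proof}

By (T)(b), there is a basis of $V_g$ in which $w=\mathrm{diag}(\delta,-\delta)$ with $\delta\neq0$. The plane $w^\perp$ is then spanned by $N_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $N_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Write
\begin{equation}\label{eq:L}
\cL(N_+)=\begin{pmatrix}x_+&y_+\\ m_+&-x_+\end{pmatrix},\qquad
\cL(N_-)=\begin{pmatrix}x_-&m_-\\ y_-&-x_-\end{pmatrix}.
\end{equation}
Let $v(s)$ be the column vector with entries $s$ and $1$. For $Y\in\End(V_g)$, put $Y[s]:=\det(Yv(s),v(s))$. This polynomial is zero when $Y$ is a scalar, and
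\begin{equation}\label{eq:Y}
Y[s]=-cs^2+2as+b\qquad\text{for }\ Y=\begin{pmatrix}a&b\\ c&-a\end{pmatrix}.
\end{equation}
Finally, define
$$\Pi(s):=s^2\cL(N_+)[s]+\cL(N_-)[s]=-m_+s^4+2x_+s^3+(y_+-y_-)s^2+2x_-s+m_- .$$

The Galois representation of $\hg_i$ is a free $\Lambda$-module of rank two which lifts $V_g$ and has determinant $\chi\cyc^{k-1}$. As a $G_{\Q_p}$-module it has a free unramified quotient of rank one, on which Frobenius acts by $a_p(\hg_i)$. The kernel of this quotient reduces to a line $V_i\subset V_g$.

\begin{lemma}\label{lem:quartic}
The line $V_i$ is spanned by $v(s_i)$, where $s_1,\dots,s_4$ are distinct and non-zero. Moreover $m_+m_-\ne0$ and $\Pi(s)=-m_+\prod_i(s-s_i)$. With $A_i:=\frac12(s_iN_++s_i^{-1}N_-)$, one has
\begin{align}
a_\ell(g_i')&=\tfrac12a_\ell(g)\log_p\ell+b_\ell(A_i)\qquad(\ell\nmid N_gp),\label{eq:al}\\
a_p(g_i')&=-\tfrac{\alpha}{2}\big(m_+s_i^2-x_+s_i+y_--x_-s_i^{-1}\big).\label{eq:ap}
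\end{align}
\end{lemma}

\begin{proof}
Modulo $X^2$, the representation of $\hg_i$ has the form $\big(1+X(\frac12\log_p\cyc+c_i)\big)\varrho_g$, where $c_i$ is a cocycle with values in $W_g^\circ$. Let $A_i\in w^\perp$ be attached to $c_i$ by Lemma \ref{lem:cft}. Then \eqref{eq:al} holds.

Since $\varrho_g$ is scalar on $G_{\Q_p}$, both $A_i$ and $\cL(A_i)$ preserve $V_i$. Since the quotient is unramified, $\frac12+A_i$ acts as zero on $V_g/V_i$. So $V_i$ is an eigenline of $A_i$ with eigenvalue $\frac12$. The diagonal entries of $A_i$ vanish, and therefore $V_i$ is not a coordinate axis. Hence $V_i=L_pv(s_i)$ with $s_i\ne0$, and the equation $A_iv(s_i)=\frac12v(s_i)$ gives the stated value of $A_i$.

The stability of $V_i$ under $\cL(A_i)$ says that $\Pi(s_i)=0$. The eigenvalue of $\cL(A_i)$ on $V_g/V_i$ is $a_p(g_i')/\alpha$. It is the negative of the eigenvalue on $V_i$, which is the second coordinate of $\cL(A_i)v(s_i)$. This proves \eqref{eq:ap}.

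By \eqref{eq:al} and \eqref{eq:ap}, $s_i$ determines the tangent vector of the $i$-th branch, so the $s_i$ are distinct. If $m_+$ were zero, the four tangent vectors would be the images of $(1,s_i,s_i^{-1})\in L_p^3$ under a single linear map, contrary to (T)(a). So $\Pi$ has degree four, its roots are the $s_i$, and $m_-=\Pi(0)\neq0$.
\end{proof}

\section{A parametrisation by the adjoint representation}

Let $\TT$ be the completed localisation at $g_\alpha$ of Hida's ordinary Hecke algebra of tame level $N_g$, and let $\fm$ be its maximal ideal. Let $\bS=\Hom_\Lambda(\TT,\Lambda)$ be the corresponding module of $\Lambda$-adic cusp forms. By Hida theory and the overconvergence of ordinary forms, $\bS/X\bS=S_g$. Write $S_g^\circ\subset S_g$ for the kernel of $a_1$.

\begin{lemma}\label{lem:S}
The module $\bS$ consists of the sums $\sum_i t_i\hg_i$ with $t_i\in X^{-1}\Lambda$ whose residues $r_i$ at $X=0$ add up to zero. The residues induce isomorphisms
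$$\bS/\fm\bS\ \simeq\ \Big\{(r_i)\in L_p^4:\ \sum r_i=0\Big\}\ \simeq\ S_g^\circ,$$
the second of which is $(r_i)\mapsto\sum r_ig_i'$. An element of $\bS$ with weight one specialisation $\Phi$ is sent to $\Phi-a_1(\Phi)g_\alpha$.
\end{lemma}

\begin{proof}
The Artin conductor of $\varrho_g$ is $N_g$, so every family through $g_\alpha$ is new of tame level $N_g$. Thus $\TT$ is reduced and embeds in $\Lambda^4$, with $\fm\subset X\Lambda^4$. By (T)(a), the elements $X$, $T_\ell-a_\ell(g)$ and $U_p-\alpha$ span $X\Lambda^4/X^2\Lambda^4$. Nakayama's lemma gives $\fm=X\Lambda^4$ and $\TT=L_p+X\Lambda^4$. Taking duals yields the description of $\bS$, and shows that $\fm\bS=\bigoplus_i\Lambda\hg_i$.

The value of $\sum t_i\hg_i$ at $X=0$ is $\sum r_ig_i'$ plus a multiple of $g_\alpha$, and $a_1(g_i')=0$. The image of $\fm\bS$ in $S_g$ is $L_pg_\alpha$. The remaining assertions follow.
\end{proof}

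We identify $\bS/\fm\bS$ with $S_g^\circ$, and write $\res_i$ for the four residue functionals on it. Any three of them are linearly independent. Note that an element of $S_g^\circ$ is determined by its coefficients at the primes $\ell\nmid N_g$, by (T)(a).

Define a bilinear form on $w^\perp$ by
$$\cB(A,A'):=\tfrac12\big\langle\cL([w,A]),A'\big\rangle+\tfrac12\big\langle\cL(A),[w,A']\big\rangle .$$
Since $[w,N_\pm]=\pm2\delta N_\pm$, equation \eqref{eq:L} gives
\begin{equation}\label{eq:B}
\cB(N_\pm,N_\pm)=\pm2\delta m_\pm,\qquad\cB(N_\pm,N_\mp)=0 .
\end{equation}
So $\cB$ is symmetric, and it is non-degenerate by Lemma \ref{lem:quartic}. For $Y\in W_g^\circ$, let $A_Y\in w^\perp$ be the unique element satisfying
$$\cB(A_Y,A')=\langle Y,A'\rangle\qquad\text{for all }A'\in w^\perp .$$

\begin{theorem}\label{thm:Theta}
The rule
$$\Theta_w(Y):=\sum_{i=1}^4\frac{Y[s_i]}{\delta\,\Pi'(s_i)}\,g_i'$$
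defines an isomorphism $W_g^\circ\to S_g^\circ$. For all primes $\ell\nmid N_gp$,
$$a_\ell(\Theta_w(Y))=b_\ell(A_Y),\qquad\text{while}\qquad
a_p(\Theta_w(Y))=\alpha\,\frac{\langle Y-\frac12\cL([w,A_Y]),\,w\rangle}{\langle w,w\rangle}.$$
In particular $\Theta_w$ does not depend on the choice of basis, $\Theta_{tw}=t^{-1}\Theta_w$, and $\Theta_w(w)=\alpha\, g(q^p)$.
\end{theorem}

\begin{proof}
Let $Y$ be as in \eqref{eq:Y}, and put $r_i=Y[s_i]/(\delta\Pi'(s_i))$. The residue theorem, applied to $s^jY[s]\,ds/\Pi(s)$ for $j=0,1,-1,2$, gives
$$\sum r_i=0,\qquad\sum r_is_i=\frac{c}{\delta m_+},\qquad\sum r_is_i^{-1}=-\frac{b}{\delta m_-},\qquad
\sum r_is_i^2=\frac{2x_+c}{\delta m_+^2}-\frac{2a}{\delta m_+}.$$
By the first identity, $\Theta_w(Y)$ belongs to $S_g^\circ$. A non-zero polynomial of degree at most two cannot vanish at all the $s_i$, so $\Theta_w$ is an injection between spaces of dimension three.

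The second and third identities give
\begin{equation}\label{eq:AY}
\sum r_iA_i=\frac1{2\delta}\Big(\frac{c}{m_+}N_+-\frac{b}{m_-}N_-\Big).
\end{equation}
Since $\langle Y,N_+\rangle=c$ and $\langle Y,N_-\rangle=b$, this element is $A_Y$, by \eqref{eq:B}. The formula for $a_\ell$ now follows from \eqref{eq:al}. From \eqref{eq:ap} and all four identities,
$$a_p(\Theta_w(Y))=\frac\alpha\delta\Big(a-\frac{x_+c}{2m_+}-\frac{x_-b}{2m_-}\Big).$$
This is the stated formula, because $[w,A_Y]=\frac c{m_+}N_++\frac b{m_-}N_-$. Finally $A_w=0$, so the elements $\Theta_w(w)$ and $\alpha g(q^p)$ of $S_g^\circ$ have the same coefficients at all $\ell\nmid N_g$.
\end{proof}

\begin{remark}\label{rem:compare}
The form $g_Y^\flat$ of \cite[Theorem 5.3]{DLR2} has coefficients proportional to $b_\ell([Y,w])$, and $[Y,w]$ is proportional to $bN_+-cN_-$. By \eqref{eq:AY}, the forms $\Theta_w(Y)$ and $g_Y^\flat$ are proportional modulo classical forms only when $c^2m_-=b^2m_+$.
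\end{remark}

\section{The cohomology of the modular tower}\label{sec:ohta}

Let $\HH=\HH_g$ be the completed localisation at $g_\alpha$ of the inverse limit of the ordinary parts of the Tate modules of the $J_1(N_gp^r)$. The following properties are due to Hida, Mazur--Wiles and Ohta \cite{Oh1,Oh2}; see also \cite[\S\S7,\,9]{KLZ}.
\begin{itemize}
\item[(O1)] $\HH$ is a $\TT[G_\Q]$-module, finite and free over $\Lambda$. For $\ell\nmid N_gp$, the Frobenius at $\ell$ satisfies the polynomial $x^2-T_\ell x+\chi(\ell)\ell^{k-1}$.
\item[(O2)] There is an exact sequence $0\to\HH^+\to\HH\to\HH^-\to0$ of $\TT[G_{\Q_p}]$-modules. The modules $\HH^-$ and $\HH^+\otimes\cyc^{1-k}$ are unramified, and Frobenius acts on $\HH^-$ as $U_p$.
\item[(O3)] There are canonical $\TT$-linear isomorphisms $\DD(\HH^-)\simeq\bS$ and $\DD(\HH^+\otimes\cyc^{1-k})\simeq\TT$.
\end{itemize}
Here $\DD(M)=(M\,\hat\otimes\,\hat\Z_p^{\rm ur})^{G_{\Q_p}}$, an exact functor which is applied before localising. If $G_{\Q_p}$ acts on an $L_p$-vector space $M$ through an unramified extension contained in $L_p$, multiplication identifies $\DD(M)$ with $M$.

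Put $\bar\HH=\HH/\fm\HH$. Reducing (O3) modulo $\fm$ gives a vector and a surjection
$$e_g\in\bar\HH,\qquad\omega_g:\bar\HH\longrightarrow\bS/\fm\bS,\qquad\text{with }\ \ker\omega_g=L_pe_g .$$
In the next statement $G_\Q$ acts on $\End(V_g)$ by \emph{left multiplication}, and $\Theta_w$ is extended to $\End(V_g)$ by sending scalars to zero.

\begin{theorem}\label{thm:fibre}
There is a unique $G_\Q$-equivariant isomorphism $\bar\HH\simeq\End(V_g)$ sending $e_g$ to the identity. There is a unique generator $\fu_g$ of $(\cO_H^\times\otimes W_g^\circ)^G$ such that, for $w=(\log_\wp\otimes1)(\fu_g)$, this isomorphism identifies $\omega_g$ with $\Theta_w$.
\end{theorem}

\begin{proof}
By (O1) and the Chebotarev density theorem, every $\sigma\in G_\Q$ satisfies the characteristic polynomial of $\varrho_g(\sigma)$ on $\bar\HH$. Since $V_g$ is absolutely irreducible, the theorem of Boston, Lenstra and Ribet \cite{BLR} shows that $\bar\HH$ is a direct sum of copies of $V_g$. Its dimension is three or four by Lemma \ref{lem:S}. Hence it is four, and $e_g\ne0$. We may write $\bar\HH=\Hom(M,V_g)$, where $M=\Hom_{G_\Q}(\bar\HH,V_g)$ has dimension two.

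Let $\HH_i$ and $\HH_i^-$ be the images of $\HH$ and $\HH^-$ in the $i$-th factors of $\HH[1/X]$ and $\HH^-[1/X]$. Then $\HH_i$ is the Galois representation of $\hg_i$, and $\HH_i^-$ is its unramified quotient. The surjection $\bar\HH\to\HH_i/X\HH_i\simeq V_g$ is a non-zero element $\mu_i$ of $M$. The map
$$\bar\HH\longrightarrow\HH_i^-/X\HH_i^-=V_g/V_i,\qquad Y\mapsto Y(\mu_i)\bmod V_i,$$
corresponds under (O3) to the projection of $\bS$ onto $X^{-1}\Lambda\hg_i/\Lambda\hg_i$. It is therefore a non-zero multiple of $\res_i\circ\,\omega_g$. In particular it kills $e_g$, so that
$$e_g(\mu_i)\in V_i\qquad(i=1,\dots,4).$$

Suppose that $e_g:M\to V_g$ has rank one. The lines $V_i$ are distinct, so at least three of the $\mu_i$ lie on the line $\ker e_g$. The three corresponding functionals then factor through the two-dimensional space $\Hom(\ker e_g,V_g)$. This contradicts the independence of any three residues. So $e_g$ is an isomorphism, which proves the first assertion.

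Use $e_g$ to identify $M$ with $V_g$. Then $\mu_i$ spans $V_i$, and so $\res_i\omega_g(Y)=t_i\,Y[s_i]$ for non-zero constants $t_i$. The residues add up to zero, and $Y[s]$ is an arbitrary polynomial of degree at most two. Up to scaling, the only linear relation between the values of such polynomials at $s_1,\dots,s_4$ has coefficients $1/\Pi'(s_i)$. Hence $\omega_g$ is a non-zero multiple of $\Theta_w$. Since $\Theta_{tw}=t^{-1}\Theta_w$, exactly one rescaling of $\fu$ makes them equal.
\end{proof}

From now on, $\Theta_g$ denotes the map $\Theta_w$ attached to $\fu_g$.

\begin{remark}\label{rem:period}
Let $h$ be \'etale at $p$. Properties (O1)--(O3) hold with $\TT=\Lambda$, and $\bar\HH_h\simeq V_h$. Choose an algebraic basis $(u^+,u^-)$ of $V_h$ consisting of Frobenius eigenvectors, and an isomorphism $\bar\HH_h\simeq V_h$, such that $e_h=u^+$. The relation
$$\omega_h(\Omega_{h_\alpha}u^-)=h_\alpha$$
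defines a period $\Omega_{h_\alpha}\in L_p^\times$. Darmon and Rotger \cite{DR1} conjecture that $\Omega_{h_\alpha}\sim\log_p(u_{h_\alpha})$. The irregular counterpart of their conjecture is the assertion that $\fu_g$ is algebraic.
\end{remark}

\part{Iterated integrals}

We return to the triple $(f,g,h)$. Throughout this part, $g$ is irregular and satisfies (T), while $h$ is either \'etale, or irregular and satisfies (T). We also assume that
$$L(E,V_{gh},1)=0 .$$

Let $N$ be the least common multiple of the three levels. Test vectors are specified by linear combinations $\pi_f,\pi_g,\pi_h$, with algebraic coefficients, of the degeneracy maps from level $N$ to the levels of $f,g,h$. The iterated integrals $\Phi_g\in S_g$ and $\Phi_h\in S_h$ are the projections of
$$\pi_{g*}\big(d^{-1}\pi_f^*f\cdot\pi_h^*h^*\big)\qquad\text{and}\qquad\pi_{h*}\big(d^{-1}\pi_f^*f\cdot\pi_g^*g^*\big).$$
Replacing $h^*$ by one of its $p$-stabilisations does not change $\Phi_g$, because $U_p$ kills the product of $d^{-1}\pi_f^*f$ with any series in $q^p$. The same applies to $g^*$ and $\Phi_h$.

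\section{Diagonal classes}

Let $0\to V^+\to V_p(E)\to V^-\to0$ be the ordinary filtration. Let $M$ be an unramified representation of $G_{\Q_p}$ with finite image. The Frobenius eigenvalues of $E$ at $p$ have absolute value $\sqrt p$, and therefore
\begin{equation}\label{eq:vanish}
H^0(\Q_p,V^\pm\otimes M)=H^2(\Q_p,V^\pm\otimes M)=0 .
\end{equation}
Moreover $H^1_f(\Q_p,V_p(E)\otimes M)=H^1(\Q_p,V^+\otimes M)$. The formal group logarithm of $E$ maps this space to $M$, and is denoted $\log$.

Write $k$ and $m$ for the weight variables of $g$ and $h$, and put
$$\VV:=V_p(E)\otimes\HH_g\,\hat\otimes\,\HH_h\otimes\cyc^{(2-k-m)/2}.$$
The three ordinary filtrations give subquotients $\VV^{\pm\pm\pm}$. Let $\VV^{\rm bal}$ be the sum of the three submodules in which two of the factors are replaced by their $+$ parts. Then
$$\VV^{\rm bal}/\VV^{+++}=\VV^{-++}\oplus\VV^{+-+}\oplus\VV^{++-}.$$
Each summand is an unramified module twisted by a power of $\cyc$, so its first cohomology carries a Hecke-linear Perrin-Riou map $\Log$. At $k=m=1$, this map specialises to the dual exponential on the first summand and to the logarithm on the other two, multiplied by Euler factors. These factors lie in $\bar\Q^\times$, for the same reason as \eqref{eq:vanish}. By (O3), the values of $\Log$ on the last two summands lie in $\bS_g\hat\otimes\TT_h$ and $\TT_g\hat\otimes\bS_h$.

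We use the following result, with the first of its three weights specialised to two.

\begin{theorem}[Darmon--Rotger \cite{DR2}, Bertolini--Seveso--Venerucci \cite{BSV}]\label{thm:rec}
There is a class $\boldsymbol\kappa\in H^1(\Q,\VV)$ whose restriction to $G_{\Q_p}$ comes from $H^1(\Q_p,\VV^{\rm bal})$, and whose three components are sent by $\Log$ to the three unbalanced triple product $p$-adic $L$-functions of $(f,g^*,h^*)$. Thus the component in $\VV^{+-+}$ is sent to the $g_\alpha$-part of the ordinary projection of
$$\pi_{g*}\big(d^{(k-m-2)/2}\pi_f^*f\cdot\pi_h^*\mathbf h^*\big),$$
where $\mathbf h^*$ is the $\TT_h$-valued eigenform through the $p$-stabilisation of $h^*$, and likewise for the other two components. These identities hold up to units of the Hecke algebras with algebraic values at $k=m=1$.
\end{theorem}

The units account for normalisations: signs, Gauss sums, powers of the level and the tame Atkin--Lehner operators. In the references, the class is constructed before any Hida family is chosen, and the assertions are stated for its projections to triples of families. That implies the form given here. Indeed, each assertion is the vanishing of an element of a finitely generated module over the weight algebra. This module is torsion-free at $k=m=1$, by \eqref{eq:vanish} in the case of $H^1(\Q_p,\VV/\VV^{\rm bal})$. So the vanishing can be checked at the generic point of each family, or near any point of weight at least two. The irregularity of $g$ plays no role there.

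\begin{proposition}\label{prop:kappa}
There are a class $\kappa\in H^1_f(\Q,V_p(E)\otimes\bar\HH_g\otimes\bar\HH_h)$ and vectors $Y\in\bar\HH_g$, $Z\in\bar\HH_h$ with
$$\log\kappa=Y\otimes e_h+e_g\otimes Z,\qquad\omega_g(Y)\sim\bar\Phi_g,\qquad\omega_h(Z)\sim\bar\Phi_h,$$
where $\bar\Phi_g$ and $\bar\Phi_h$ are the images of $\Phi_g$ and $\Phi_h$ in $\bS_g/\fm_g\bS_g$ and $\bS_h/\fm_h\bS_h$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the reduction of $\boldsymbol\kappa$ modulo $\fm_g$ and $\fm_h$. Since $e_g$ and $e_h$ are non-zero, the sequences (O2) stay exact after reduction. By \eqref{eq:vanish}, the functor $H^1(\Q_p,-)$ is exact on the resulting subquotients.

The first component of $\kappa$ lies in $H^1(\Q_p,V^-\otimes e_g\otimes e_h)$, on which the dual exponential is injective. By Theorem \ref{thm:rec}, its dual exponential is a multiple of a classical trilinear period, evaluated on vectors in the automorphic representations of $f$, $g^*$ and $h^*$. All such periods vanish when $L(E,V_{gh},1)=0$, by the theorem of Harris and Kudla \cite{HK}. So this component is zero, and the restriction of $\kappa$ to $G_{\Q_p}$ lies in
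$$H^1\big(\Q_p,\ V^+\otimes(\bar\HH_g\otimes e_h+e_g\otimes\bar\HH_h)\big).$$
Hence $\kappa$ satisfies the Selmer condition at $p$, and $\log\kappa$ has the stated form. There is no condition at $\ell\ne p$, where the local cohomology of any Artin twist of $V_p(E)$ vanishes.

The values of $\omega_g(Y)$ and $\omega_h(Z)$ are obtained by reducing the other two identities of Theorem \ref{thm:rec} modulo $\fm_g$ and $\fm_h$.
\end{proof}

\section{The general case}

Fix algebraic non-zero alternating forms on $V_g$ and $V_h$, both written $\det$. Their tensor product is a non-degenerate symmetric form $(\ ,\ )$ on $V_{gh}$. Its skew endomorphisms are the sums $A\otimes1+1\otimes B$ with $A\in W_g^\circ$ and $B\in W_h^\circ$. For $P,Q\in\Sel$, define the \emph{regulators} $R_g\in W_g^\circ$ and $R_h\in W_h^\circ$ by
\begin{equation}\label{eq:R}
(x,\log Q)\log P-(x,\log P)\log Q=(R_g\otimes1+1\otimes R_h)(x)\qquad(x\in V_{gh}).
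\end{equation}

\subsection{The case where $h$ is \'etale}
Take $(u^+,u^-)$ as in Remark \ref{rem:period}, with $\det(u^+,u^-)=1$, and write $\log P=P^+\otimes u^++P^-\otimes u^-$ with $P^\pm\in V_g$. The regulator of \cite{DLR1} is
$$\Reg_{h_\alpha}(P,Q)=\det(P^-,Q^-).$$
Taking $x=v\otimes u^+$ in \eqref{eq:R} shows that, modulo scalars, $R_g$ is the endomorphism
\begin{equation}\label{eq:Rg}
v\longmapsto\det(v,Q^-)P^+-\det(v,P^-)Q^+ .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $h$ is \'etale at $p$. There is a linear map $\kappa:V_g\to\Sel$, injective if $I_{h_\alpha}\ne0$, such that
$$\Reg_{h_\alpha}(P,Q)\cdot\Phi_g^\circ\ \sim\ \Omega_{h_\alpha}\,I_{h_\alpha}\cdot\Theta_g(R_g)$$
for all $P,Q\in\Sel$ whose span contains $\kappa(V_g)$. In particular, this holds for every basis of $\Sel$ when $\dim\Sel=2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fibre} we have $\bar\HH_g\otimes\bar\HH_h=\Hom(V_g,V_{gh})$, with $G_\Q$ acting only on the target. So the class of Proposition \ref{prop:kappa} is a linear map $\kappa:V_g\to\Sel$. Recall that $e_g$ is the identity and that $e_h=u^+$. After moving the $u^+$-component of $Z$ into $Y$, which does not affect $\omega_g(Y)$, the proposition becomes
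\begin{equation}\label{eq:key}
\log\kappa(v)=Yv\otimes u^++Cv\otimes u^-,\qquad\Theta_g(Y)\sim\Phi_g^\circ,\qquad C\sim\Omega_{h_\alpha}I_{h_\alpha}.
\end{equation}
Thus $\kappa$ is injective if $I_{h_\alpha}\ne0$.

Write $\kappa(v)=xP+yQ$. The $u^-$-component of \eqref{eq:key} reads $xP^-+yQ^-=Cv$. By Cramer's rule,
$$\Reg_{h_\alpha}(P,Q)\cdot\kappa(v)=C\big(\det(v,Q^-)P-\det(v,P^-)Q\big).$$
Take logarithms and compare $u^+$-components. By \eqref{eq:Rg}, the endomorphisms $\Reg_{h_\alpha}(P,Q)\,Y$ and $CR_g$ differ by a scalar. Applying $\Theta_g$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor:reduction}
Suppose that $h$ is \'etale, and that $\Sel$ has a basis $(P,Q)$ of global points, with algebraic coefficients, for which $\Reg_{h_\alpha}(P,Q)\neq0$. If \eqref{ES} holds for $h_\alpha$, then
$$\Phi_g^\circ\ \sim\ \frac{\Omega_{h_\alpha}}{\log_p(u_{h_\alpha})}\cdot\Theta_g(R_g).$$
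The converse is true when $R_g\ne0$.
\end{corollary}

\begin{proof}
Divide the identity of Theorem \ref{thm:main} by $\Reg_{h_\alpha}(P,Q)$, and use the injectivity of $\Theta_g$ on $W_g^\circ$ for the converse.
\end{proof}

The scalar in this formula does not depend on $E$, and it is algebraic under the conjecture recalled in Remark \ref{rem:period}.

\begin{remark}
By Lemma \ref{lem:S}, the numbers $\res_i\Phi_g^\circ$ are the residues at $k=1$ of the triple product $p$-adic $L$-functions along the four families $\hg_i$. Theorem \ref{thm:main} shows that they are proportional to $R_g[s_i]/\Pi'(s_i)$ when $\Reg_{h_\alpha}(P,Q)\ne0$. If moreover $I_{h_\alpha}\ne0$, then $\Phi_g$ is classical if and only if $R_g$ is a multiple of $w$, by the last assertion of Theorem \ref{thm:Theta}.
\end{remark}

\subsection{The case where $h$ is irregular}
Here the two iterated integrals together recover both components of $\log P\wedge\log Q$.

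\begin{theorem}\label{thm:double}
Suppose that $h$ is irregular, that $\Sel$ is spanned by $P$ and $Q$, and that $\log(\Sel)$ is not a totally isotropic plane. Then there is a $C\in L_p$ for which
$$\Phi_g^\circ\sim C\cdot\Theta_g(R_g),\qquad\Phi_h^\circ\sim C\cdot\Theta_h(R_h).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fibre}, $\bar\HH_g\otimes\bar\HH_h=\End(V_{gh})$. So $\kappa$ is a linear map $V_{gh}\to\Sel$. By Proposition \ref{prop:kappa}, the endomorphism $T=\log\circ\,\kappa$ has the form
$$T=\gamma+Y\otimes1+1\otimes Z,\qquad\Theta_g(Y)\sim\Phi_g^\circ,\qquad\Theta_h(Z)\sim\Phi_h^\circ,$$
where $\gamma$ is a scalar and $Y,Z$ have trace zero.

For $x$ orthogonal to $\log(\Sel)$ we have $0=(Tx,x)=\gamma\cdot(x,x)$. If $\gamma\neq0$, then $\log(\Sel)^\perp$ is totally isotropic of dimension at least two. It is then a plane equal to its own orthogonal complement $\log(\Sel)$, which was excluded. So $\gamma=0$, and $T$ is a skew endomorphism with image in $\log(\Sel)$. It corresponds to an element of $\wedge^2\log(\Sel)$, and is therefore a multiple of the endomorphism \eqref{eq:R}. Hence $Y=CR_g$ and $Z=CR_h$.
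\end{proof}

\begin{example}
Take $h=g^*$, so that $V_{gh}=L_p\oplus W_g^\circ$. Suppose that $\Sel$ is spanned by a point $P\in E(\Q)$ of infinite order and a class $Q\in H^1_f(\Q,V_p(E)\otimes W_g^\circ)$. The vector $\log P$ is not isotropic, so Theorem \ref{thm:double} applies. For $B\in W_g^\circ$, the bivector $1\wedge B$ acts on $V_{gh}=\End(V_g)$ as a non-zero multiple of $x\mapsto Bx+xB$. Hence $R_g$ is a non-zero multiple of $\log Q$, and
$$\Phi_g^\circ\in L_p\cdot\Theta_g(\log Q).$$
If $\Phi_g^\circ\neq0$, its $q$-expansion therefore determines the ratios between the three coordinates of $\log Q$, with no unknown constant. This applies in particular to points of $E$ over icosahedral fields.
\end{example}

\begin{corollary}
Whether $h$ is \'etale or irregular, $\Phi_g^\circ\ne0$ implies that $\dim\Sel\ge2$.
\end{corollary}

\begin{proof}
Suppose that $\Sel$ is spanned by one element $P$. If $h$ is irregular, Theorem \ref{thm:double} with $Q=0$ gives $\Phi_g^\circ=0$.

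If $h$ is \'etale, then $\kappa$ is not injective, so $C=0$ in \eqref{eq:key}. If $\Phi_g^\circ\neq0$ then $Y\ne0$, and \eqref{eq:key} forces $P^+\neq0$ and $P^-=0$. Passing to the other $p$-stabilisation of $h$ exchanges the lines spanned by $u^+$ and $u^-$, and leaves $\Phi_g$ unchanged. The same argument then gives $P^-\ne0$, a contradiction.
\end{proof}

This completes the proof of the theorem of the introduction.

\section{CM forms}

Let $g$ and $h$ be the theta series of characters $\psi_g$ and $\psi_h$ of the same imaginary quadratic field $K$. Then $p$ splits in $K$, since $K\subset H$. Use bases of $G_K$-eigenvectors for $V_g$ and $V_h$, and put $D=\mathrm{diag}(1,-1)$. The eigenspaces of $D\otimes D$ give a decomposition $V_{gh}=V_{\psi_1}\oplus V_{\psi_2}$ into representations induced from ring class characters.

In this section $w$ is formed from an \emph{algebraic} generator $\fu$. Its diagonal entries vanish because $\cO_K^\times$ is finite, and its other entries $w_{12},w_{21}$ are logarithms of units of $H$. Put $D'=[w,D]$. For a split prime $\ell=\fl\fl'$, let $u(\fl)\in K^\times\otimes\Q$ be the $\fl$-unit of norm $\ell$.

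\begin{theorem}\label{thm:CM}
Suppose that $h$ is \'etale. There is a constant $c(g,h)\in L_p^\times$ with the following property. Let $E$ be any curve for which $\Sel$ has a basis of global points $P$ and $Q$, attached to $V_{\psi_1}$ and $V_{\psi_2}$, such that \eqref{ES} holds for $h_\alpha$ with non-zero regulator. Then there is a $\nu\in\bar\Q^\times$ such that, for all split primes $\ell=\fl\fl'$ not dividing $N_gp$,
$$a_\ell(\Phi_g^\circ)=\nu\,c(g,h)\cdot\frac{(R_g)_{12}\,w_{21}-(R_g)_{21}\,w_{12}}{\cB(D,D')}\cdot\big(\psi_g(\fl)-\psi_g(\fl')\big)\log_\wp\frac{u(\fl)}{u(\fl')}.$$
At the inert primes $\ell\nmid N_gp$ one has $a_\ell(\Phi_g^\circ)=0$.
\end{theorem}

\begin{proof}
Since $\Theta_g$ is a multiple of $\Theta_w$, Corollary \ref{cor:reduction} gives $\Phi_g^\circ\sim c(g,h)\Theta_w(R_g)$ with a constant independent of $E$. The isometry $D\otimes D$ fixes one of $\log P,\log Q$ and negates the other. So $DR_gD=-R_g$, and $\langle R_g,D\rangle=0$.

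The pair $(D,D')$ is a basis of $w^\perp$. The diagonal and the antidiagonal matrices form orthogonal $G$-stable subspaces of $W_g^\circ$. Hence $\cL(D)$ is diagonal and $\cL(D')$ is antidiagonal, and $\cB(D,D)=0$. It follows that $\cB(D,D')\neq0$ and
$$A_{R_g}=\frac{\langle R_g,D'\rangle}{\cB(D,D')}\,D,\qquad\langle R_g,D'\rangle=2\big((R_g)_{12}w_{21}-(R_g)_{21}w_{12}\big).$$
Finally $\varphi_D(x)=\log_\wp(n/\bar n)\,D$, where $n$ is the norm of $x$ to $K$. This evaluates $b_\ell(D)$, and Theorem \ref{thm:Theta} gives the result.
\end{proof}

The hypotheses on $E$ are met, for suitable test vectors, in the setting of \cite[\S3]{DLR1}, where a Heegner hypothesis holds and both $L(E/K,\psi_i,s)$ have simple zeros. There \eqref{ES} is a theorem, with $P$ and $Q$ Heegner points, and these points span $\Sel$ by the work of Gross--Zagier and Kolyvagin and its extension to ring class characters.

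\section{RM forms}

Suppose now that $V_g$ is induced from a real quadratic field $F$, and let $h$ be arbitrary, subject to the running assumptions. In a basis of $G_F$-eigenvectors we may take $w=\log_\wp(u_F)\cdot\mathrm{diag}(1,-1)$, where $u_F$ is a fundamental unit. For $\sigma\in G$ not fixing $F$, write $\sigma^{-1}\cdot N_\pm=\epsilon(\sigma)^{\pm1}N_\mp$, and put
$$u_\pm:=\sum_{\sigma\notin\Gal(H/F)}\sigma u(\wp)\otimes\epsilon(\sigma)^{\pm1}.$$
These $p$-units are Gross--Stark units for the two totally odd ring class characters of $F$ that occur in $W_g^\circ$.

\begin{theorem}
Under the hypotheses of Theorem \ref{thm:main} with $\Reg_{h_\alpha}(P,Q)\neq0$, or under those of Theorem \ref{thm:double}, there is a $C'\in L_p$ such that, for all $\ell\nmid N_gp$,
$$a_\ell(\Phi_g^\circ)=\frac{C'}{\log_\wp(u_F)}\left(\frac{(R_g)_{21}}{\log_\wp(u_+)}\,b_\ell(N_+)-\frac{(R_g)_{12}}{\log_\wp(u_-)}\,b_\ell(N_-)\right).$$
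\end{theorem}

\begin{proof}
In both cases $\Phi_g^\circ$ is a multiple of $\Theta_w(R_g)$. The elements of $\Gal(H/F)$ preserve the lines spanned by $N_\pm$, so they do not contribute to $m_\pm=\langle\cL(N_\pm),N_\pm\rangle$. Hence $m_\pm=\log_\wp(u_\pm)$. The formula follows from \eqref{eq:AY} and Theorem \ref{thm:Theta}.
\end{proof}

The numbers $b_\ell(N_\pm)$ vanish when $\ell$ splits in $F$, and are logarithms of $\ell$-units of $H$ when $\ell$ is inert. They are the coefficients, up to scaling, of the two canonical generalised eigenforms of \cite[\S7]{DLR2}. Each of these forms thus enters the iterated integral divided by the logarithm of its own Gross--Stark unit.

\end{document}
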